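\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Terminalizations of nilpotent orbits\\ via the local structure theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Conj}{Conjecture}
\newtheorem{Rque}[Thm]{Remark}

\def\cit{{\mathbb C}}
\def\qit{{\mathbb Q}}
\def\0{{\mathcal O}}
\def\g{{\mathfrak g}}
\def\q{{\mathfrak q}}
\def\n{{\mathfrak n}}
\def\m{{\mathfrak m}}
\def\lv{{\mathfrak l}}
\def\rr{{\mathfrak r}}
\def\so{{\mathfrak{so}}}
\def\Pic{\mathop{\rm Pic}\nolimits}
\def\Cl{\mathop{\rm Cl}\nolimits}
\def\Proj{\mathop{\rm Proj}\nolimits}

\begin{document}
\maketitle

\begin{center}
Abstract
\end{center}
We give a short proof of Namikawa's conjecture on $\qit$-factorial
terminalizations of nilpotent orbit closures, a theorem of Namikawa in
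the classical types and of Fu in the exceptional types. The local
structure theorem, applied at a closed orbit, shows directly that every
non-trivial crepant model comes from a generalized Springer map. We also
recover Fu's more precise statements, with one correction to the list of
flops in $E_8$. The proof uses no Poisson deformations, Springer
correspondence or computer algebra.

\begin{center}
R\'esum\'e
\end{center}
Nous donnons une preuve courte de la conjecture de Namikawa sur les
terminalisations $\qit$-factorielles des adh\'erences d'orbites
nilpotentes, \'etablie par Namikawa et Fu. Elle repose sur le
th\'eor\`eme de structure locale. Nous retrouvons aussi les
\'enonc\'es plus pr\'ecis de Fu, en corrigeant la liste des flops pour
une orbite de $E_8$.

\section{Introduction}

Let $\0$ be a nilpotent orbit of a complex simple Lie algebra $\g$ with
adjoint group $G$, and write $\tilde\0$ for the normalization of its
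closure $\bar\0$. Take a parabolic subgroup $Q\neq G$ with Levi subgroup
$L$, write $\q=\lv+n(\q)$, and take a nilpotent orbit $\0_L\subset\lv$.
The {\em generalized Springer map}
$$
\pi: G\times^Q(n(\q)+\bar\0_L)\to\g,\qquad [g,z]\mapsto g\cdot z,
$$
is projective, and its image is the closure of a nilpotent orbit
\cite{LS}. The orbits obtained in this way are {\em induced}, and the
others are {\em rigid}. An orbit is {\em birationally rigid} if no such
$\pi$ is birational onto its closure. We write $Y(Q,\0_L)$ for the
normalization of the source of $\pi$, and we put $Y(G,\0)=\tilde\0$.

A {\em crepant model} of $\tilde\0$ is a projective birational morphism
$p:Y\to\tilde\0$ with $Y$ normal and $K_Y=p^*K_{\tilde\0}$. It is a
{\em $\qit$-factorial terminalization} if $Y$ is $\qit$-factorial and
terminal, and a {\em crepant resolution} if $Y$ is smooth. Namikawa
\cite{N2} predicted the following.

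\begin{Conj}\label{conj}
Unless $\tilde\0$ is already $\qit$-factorial and terminal, all its
$\qit$-factorial terminalizations come from generalized Springer maps,
and one can pass from any of them to any other by Mukai flops.
\end{Conj}

The classical types were settled in \cite{N2} and the exceptional types
by Fu \cite{Fu}. Fu's Theorems 5.1 and 6.1 also determine the
exceptional orbits for which $\tilde\0$ is $\qit$-factorial and
terminal, and describe the flops. His proof treats the orbits one by
one, using the Springer correspondence, tables of induced Weyl group
characters and computations in GAP. The simplest uniform proof that we
know has two parts. Losev \cite[Proposition 4.5]{Los} shows that
birationally rigid orbits have $\qit$-factorial terminal $\tilde\0$ (see
\cite{Mat} for covers). For this he combines \cite{BCHM} with Namikawa's
theory of universal Poisson deformations, lifts the Hamiltonian action
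to the deformation, and identifies the general fibre. Namikawa \cite{N3}
obtains all terminalizations from one of them, again through a
deformation. The list of birationally rigid exceptional orbits is
rederived from the same theory in \cite{MM}, and the corresponding
induction data are tabulated in \cite{Wes}.

Our proof takes place on the model $Y$ itself. Near a closed orbit
$G/Q$, the local structure theorem of \cite{BLV} provides an affine
slice $S$. The fact that the moment map has nilpotent values forces a
central cocharacter of $L$ to act on $\cit[S]$ with weights of one sign.
This identifies $S$ with the normalization of $n(\q)+\bar\0_L$
(Theorem \ref{model}). Apart from standard facts on nilpotent orbits and
singularities, the only other input for Conjecture \ref{conj} is that
terminalizations exist and are connected by flops \cite{BCHM,Kaw}. Thus
we use the minimal model program, as Losev does, but none of the
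deformation theory. For smooth $Y$, Theorem \ref{model} is the main
result of \cite{F1}. The idea of combining the local structure theorem
with a moment map is found in the work of Knop, for example \cite{Kn}.

Fu's two theorems are our Theorems \ref{rigid} and \ref{thm}. For the
explicit lists in the second one we use the standard tables of nilpotent
orbits and four small computations by hand. One assertion has to be
corrected. According to \cite[Theorem 6.1]{Fu}, flops of types
$E_{6,I}^I$ and $E_{6,I}^{II}$ suffice when there is no crepant
resolution. We prove this for every orbit except $E_7(a_4)$ in $E_8$,
and we show that this orbit also requires a flop of type $A_2$.
Conjecture \ref{conj} is not affected.

Section 2 states the results that we quote. Section 3 describes all
crepant models, and Section 4 contains a lemma on class groups. Rigid
orbits are treated in Section 5, and induced orbits and flops in
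Section 6.

\section{Preliminaries}

In Sections 2--5 the algebra $\g$ need only be semisimple, so the
results apply to Levi subgroups through their adjoint groups. We denote
by $\kappa$ the Killing form, by $\omega$ the Kostant--Kirillov form on
$\0$, and by $\sigma$ the top exterior power of $\omega$. For $x\in\0$
we put $A(\0)=G_x/G_x^\circ$. The character group of a group $H$ is
$\chi(H)$.

An $\mathfrak{sl}_2$-triple $(x,y,h)$ gives the eigenspace decomposition
$\g=\bigoplus\g_i$ for $h$. Let $G_0\subset P$ be the connected
subgroups with Lie algebras $\g_0$ and $\bigoplus_{i\geq0}\g_i$, and put
$\n_2=\bigoplus_{i\geq2}\g_i$.

\begin{Prop}[\cite{CM}, \cite{Pan}]\label{JM}
We have $G_x\subset P$, and $G_0\cdot x$ is dense in $\g_2$. The map
$Z=G\times^P\n_2\to\bar\0$ is a resolution, and $\omega$ extends to a
regular $2$-form on $Z$.
\end{Prop}

So $\tilde\0$ has canonical singularities and $\sigma$ trivializes
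$K_{\tilde\0}$. A normal projective birational model is crepant exactly
when $\sigma$ vanishes along none of its prime divisors.

The complement of $\0$ in $\tilde\0$ has codimension at least $2$. Hence
$\cit[\tilde\0]=\cit[\0]$ and
$\Cl(\tilde\0)_\qit=\Pic(\0)_\qit=\chi(G_x)_\qit$. The Picard group of
the normal cone $\tilde\0$ is trivial, so $\tilde\0$ is $\qit$-factorial
if and only if $\Cl(\tilde\0)_\qit=0$.

\begin{Prop}\label{LS}
Let $\pi$ be a generalized Springer map with image $\bar\0$.

(a) $\dim\0=\dim\0_L+2\dim n(\q)$, and $\pi^{-1}(\0)$ is one $G$-orbit
{\rm\cite{LS}}.

(b) $2\dim\pi^{-1}(z)\leq\dim\0-\dim G\cdot z$ for all $z\in\bar\0$
{\rm\cite[Proposition 1.2]{Lus}}.

(c) $\pi^*\omega$ extends to a symplectic form on
$G\times^Q(n(\q)+\0_L)$ {\rm\cite[Lemma 1.2.4]{N2}}.
\end{Prop}

By (a), the degree of $\pi$ is $[G_x:Q_x]$ for
$x\in\0\cap(n(\q)+\0_L)$. In particular $\pi$ is birational when
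$A(\0)=1$. By (c), if $\pi$ is birational then $Y(Q,\0_L)$ is a crepant
model. Its fibre over the vertex of $\tilde\0$ is $G/Q$. Over each
translate of the big cell of $G/Q$, the variety $Y(Q,\0_L)$ is the
product of $\tilde\0_L$ with an affine space. It is therefore
$\qit$-factorial and terminal if and only if $\tilde\0_L$ is.

\begin{Thm}[{\cite[Corollary 1.4.3]{BCHM}, \cite[Theorem 1]{Kaw}}]\label{MMP}
The variety $\tilde\0$ has a $\qit$-factorial terminalization. Any two
are joined by a finite sequence of flops $Y\to V\leftarrow Y'$. Here
$Y,Y'$ are distinct $\qit$-factorial terminalizations, $V$ is a crepant
model, and both arrows are small of relative Picard number one.
\end{Thm}

\begin{Thm}[{Local structure theorem, \cite[Th\'eor\`eme 1.4]{BLV}}]\label{LST}
Let $Y$ be a normal $G$-variety and $y_0\in Y$ a point whose stabilizer
$Q$ is parabolic. Let $L$ be a Levi subgroup of $Q$ and $U^-$ the
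unipotent radical of the opposite parabolic subgroup. Then $y_0$ lies in
an $L$-stable locally closed affine subvariety $S$ such that the action
map $U^-\times S\to Y$ is an open immersion.
\end{Thm}

\section{Crepant models}

The following theorem is the heart of the paper.

\begin{Thm}\label{model}
Every crepant model of $\tilde\0$ is isomorphic, over $\tilde\0$, to
$Y(Q,\0_L)$ for some parabolic subgroup $Q\subseteq G$ and some
nilpotent orbit $\0_L\subset\lv$.
\end{Thm}

\begin{Lem}\label{lift}
The action of $G$ and the Poisson bracket on $\0$ extend to every
crepant model $Y$.
\end{Lem}

\begin{proof}
The form $\sigma$ is regular on the smooth variety $Z$, so it vanishes
along every divisor which is exceptional over $Z$. Hence every prime
divisor of $Y$ appears on $Z$. The other prime divisors of $Z$ are
components of $Z\setminus\0$. Removing them leaves a $G$-stable open set
$Z'$ which is isomorphic to $Y$ in codimension one.

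As $\sigma$ has no zero on $Z'$, this variety is symplectic. The bracket
of two local regular functions on $Y$ is thus regular in codimension
one, hence regular. Next let $H$ be an ample divisor on $Y$ and $H'$ its
transform on $Z'$. After passing to a multiple, $H'$ is $G$-linearized.
Then $G$ acts on
$Y=\Proj\bigoplus_k H^0(Y,kH)=\Proj\bigoplus_k H^0(Z',kH')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{model}]
Let $Y$ be a crepant model and $\mu:Y\to\g$ the natural map. We identify
$\0$ with the open orbit of $Y$. For $\xi\in\g$, the function
$\mu_\xi=\kappa(\mu,\xi)$ is a Hamiltonian for the action of $\xi$.

The projective variety $\mu^{-1}(0)$ contains a closed $G$-orbit. Take a
point $y_0$ on it, and let $Q,L,U^-,S$ be as in Theorem \ref{LST}. Put
$$
Y_0=U^-\cdot S,\qquad A=\cit[Y_0],\qquad B=\cit[S].
$$
Then $B$ is a normal domain, which we also regard as the subalgebra
$A^{U^-}$ of $A$. Write $\n=n(\q)$ and $\n^-={\rm Lie}\,U^-$.

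Choose a central cocharacter $\gamma$ of $L$ with positive weights on
$\n$. Grade $A$ and $B$ by giving $f$ degree $k$ when
$f(\gamma(t)y)=t^kf(y)$. The bracket has degree $0$. If $\xi\in\n^-$ is
a root vector, then $\mu_\xi$ has positive degree. The root coordinates
$a_1,\dots,a_r$ of $U^-$ have negative degrees, and they generate the
ideal of $S$ in $A$. Let $J\subset B$ be the ideal generated by the
restrictions of the $\mu_\xi$, $\xi\in\n^-$. It is a proper ideal,
because $\mu(y_0)=0$.

\medskip
{\em Step 1: $B_k\subset\sqrt J$ for $k\neq0$.}
Let $I\subset A$ be the radical of the ideal generated by the $\mu_\xi$,
$\xi\in\n^-$. Its zero set is $Y_0\cap\mu^{-1}(\lv+\n^-)$. A nilpotent
element of $\lv+\n^-$ lies in $[\lv,\lv]+\n^-$, so it is orthogonal to
the central element $\eta=d\gamma(1)$ of $\lv$. Hence $\mu_\eta\in I$.

Let $f\in B_k$. As $f$ is $U^-$-invariant, the derivation $\{f,\cdot\}$
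of $A$ kills $\mu_\xi$ for all $\xi\in\n^-$. In characteristic zero, a
derivation which preserves an ideal preserves its radical. So
$\{f,I\}\subset I$, and
$$
kf=\pm\{f,\mu_\eta\}\in I.
$$
Restriction to $S$ gives the claim.

\medskip
{\em Step 2: $B_k=0$ for $k<0$, and $B$ is finite over
$B_0[\,\mu_\xi|_S:\xi\in\n^-]$.}
Let $K$ be the ideal generated by the $B_k$ with $k\neq0$. By Step 1,
$K^d\subset J$ for some $d$. Fix finitely many homogeneous generators of
$B$. For $c$ large, a monomial in them of degree at most $-c$ has at
least $d$ factors of negative degree. Thus $B_{\leq-c}\subset J$. Since
$J$ is generated in positive degrees, it follows that
$B_{\leq-c}\subset J\cdot B_{\leq-c}$. By Krull's intersection theorem,
$$
B_{\leq-c}\subset\bigcap_j J^j=0.
$$
An element of negative degree is therefore nilpotent, hence zero.

The ring $B/K$ is a quotient of $B_0$, so $B/K^d$ and $B/J$ are finite
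$B_0$-modules. The second claim now follows from the graded Nakayama
lemma.

\medskip
{\em Step 3: $S$ is $Q$-stable, and $G\times^QS\to Y$ is an open
immersion.}
We claim that
$$
S=\{y\in Y:\ \lim_{t\to0}\gamma(t)y\ \text{exists and lies in}\ Y_0\}.
$$
Points of $S$ have such a limit by Step 2. Conversely, a point with such
a limit lies in the $\gamma$-stable open set $Y_0$, and the functions
$a_i$ vanish at it because their degrees are negative.

For $q\in Q$, the element $\gamma(t)q\gamma(t)^{-1}$ has a limit in $L$,
and $L$ preserves $Y_0$. So $S$ is $Q$-stable. The map
$G\times^QS\to Y$ is an open immersion on $U^-\times S$ and on its
translates. It is thus \'etale and birational, hence an open immersion.

\medskip
{\em Step 4: $S$ is the normalization of $\n+\bar\0_L$ for some $\0_L$.}
By Step 3, $\0\cap S$ is a single $Q$-orbit, dense in $S$. Also
$\mu(S)\subset\q$, since limits exist. The image of $\0\cap S$ under the
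projection $\q\to\lv$ is a nilpotent $L$-orbit $\0_L$, and
$\mu(S)\subset\n+\bar\0_L$.

Let $x$ be any point of $\0\cap S$. The Hamiltonian vectors of
$a_1,\dots,a_r$ at $x$ span the $\omega$-orthogonal of $T_xS=[\q,x]$ in
$T_x\0=[\g,x]$. This orthogonal is $[\g,x]\cap\q^\perp=[\g,x]\cap\n$. It
has dimension $r=\dim\n$, so it is all of $\n$. If $f\in A$ has degree
at most $0$, then $\{a_i,f\}$ has negative degree and vanishes on $S$ by
Step 2. Consequently
$$
df_x(\n)=0\qquad\text{for all } f\in A_{\leq0}.
$$
Taking $f=a_j$ gives $\n\subset[\q,x]$, so $\0\cap S=Q\cdot x$ is open
in $\n+\0_L$. Taking $f\in B_0$ shows that $f$ is constant on the fibres
of $Q\cdot x\to\0_L$, which are open subsets of cosets of $\n$. Hence
$B_0\subset\cit[\0_L]$, and $B_0$ is integral over $\cit[\bar\0_L]$. By
Step 2, the birational map $\mu:S\to\n+\bar\0_L$ is finite. As $S$ is
normal, this map is the normalization.

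\medskip
We have shown that $G\times^QS=Y(Q,\0_L)$. This variety is proper over
$\g$, so the open immersion of Step 3 is an isomorphism.
\end{proof}

We shall also need the morphisms between these models.

\begin{Lem}\label{stages}
Let $f:Y(Q,\0_L)\to Y(R,\0_M)$ be a morphism of crepant models of
$\tilde\0$. After conjugating $(Q,L,\0_L)$ we have $Q\subset R$ and
$L\subset M$. Over each translate of the big cell of $G/R$, the map $f$
is the product of an affine space with the crepant model
$Y(Q\cap M,\0_L)\to\tilde\0_M$ for the group $M$. In particular, a
crepant model determines $(Q,\0_L)$ up to conjugacy.
\end{Lem}

\begin{proof}
Being the identity on $\0$, the map $f$ commutes with $G$ and with the
scaling action of $\cit^*$. On the fibres over the vertex it gives an
equivariant map $G/Q\to G/R$. So we may assume that $Q\subset R$, that
this map is the natural one, and that $L\subset M$. The projections of
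the two models onto $G/Q$ and $G/R$ are given by limits under scaling,
so $f$ commutes with them. The induced map on the fibres over the base
point of $G/R$ is the normalization of
$$
R\times^Q(n(\q)+\bar\0_L)\to n(\rr)+\bar\0_M.
$$
Since $n(\q)=n(\rr)\oplus n(\q\cap\m)$, the source is the product of
$n(\rr)$ and $M\times^{Q\cap M}(n(\q\cap\m)+\bar\0_L)$. If $f$ is an
isomorphism, then $Q=R$ and $\0_L=\0_M$.
\end{proof}

\section{$\qit$-factoriality}

A {\em Chevalley involution} of $G$ is an involution which acts by
inversion on some maximal torus. Any two differ by an inner
automorphism.

\begin{Lem}\label{Chev}
A Chevalley involution $\theta$ preserves every nilpotent orbit $\0$ and
acts by $-1$ on $\Cl(\tilde\0)_\qit$.
\end{Lem}

\begin{proof}
Inner automorphisms act trivially on $\Cl(\tilde\0)_\qit$, so we may
modify $\theta$ by them. Choose a maximal torus $T_x$ of $G_x$ which
centralizes the triple $(x,y,h)$. We may assume that $\theta$ inverts a
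maximal torus of $G$ which contains $T_x$ and whose Lie algebra contains
$h$.

The reductive group $C=Z_G(T_x)$ is $\theta$-stable. The triples
$(\theta x,\theta y,-h)$ and $(y,x,-h)$ lie in its Lie algebra and have
the same semisimple element. So $\theta x$ is $C$-conjugate to $y$, and
hence to $x$. After composing $\theta$ with conjugation by an element of
$C$, it fixes $x$ and still inverts $T_x$. The restriction
$\chi(G_x)_\qit\to\chi(T_x)_\qit$ is injective, and the lemma follows.
\end{proof}

\begin{Cor}\label{Fact}
If the Weyl group contains $-1$, as it does for $E_7$ and $E_8$, then
every $\tilde\0$ is $\qit$-factorial.
\end{Cor}

\begin{proof}
In this case $\theta$ is inner, so it acts on $\Cl(\tilde\0)_\qit$ both
by $1$ and by $-1$.
\end{proof}

\section{Rigid orbits}

\begin{Thm}\label{rigid}
The variety $\tilde\0$ is $\qit$-factorial and terminal if and only if
$\0$ is birationally rigid. This holds in particular for rigid orbits.
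If $\0$ is not birationally rigid, then every $\qit$-factorial
terminalization of $\tilde\0$ is given by a generalized Springer map.
\end{Thm}

\begin{proof}
By Theorems \ref{MMP} and \ref{model}, $\qit$-factorial terminalizations
exist and have the form $Y(Q,\0_L)$. If $\0$ is birationally rigid, then
$Q=G$ and the terminalization is $\tilde\0$.

Conversely, let $\tilde\0$ be $\qit$-factorial and terminal. A
non-trivial crepant model would have an exceptional divisor by
$\qit$-factoriality, and this divisor would have discrepancy $0$. So
there is no such model, and $\0$ is birationally rigid. For all other
orbits, every terminalization must therefore have $Q\neq G$.
\end{proof}

\section{Induced orbits}

The flops in the next statement are defined in Section \ref{Mukai}. We
number simple roots as in Bourbaki, and we describe a standard parabolic
subgroup by marking the nodes which are not in its Levi subgroup.

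\begin{Thm}\label{thm}
Let $\0$ be an induced orbit in an exceptional simple Lie algebra.

(i) The variety $\tilde\0$ is $\qit$-factorial and terminal exactly when
$\0$ is $A_2+A_1$ or $A_4+A_1$ in $E_7$, or $A_4+A_1$ or $A_4+2A_1$ in
$E_8$. For all other $\0$, every $\qit$-factorial terminalization is
given by a generalized Springer map.

(ii) Suppose that $\tilde\0$ has no crepant resolution and that $\0$ is
not $E_7(a_4)$ in $E_8$. Then any two $\qit$-factorial terminalizations
are joined by Mukai flops of types $E_{6,I}^I$ and $E_{6,I}^{II}$.

(iii) For $E_7(a_4)$ in $E_8$ there are exactly three $\qit$-factorial
terminalizations, all singular. They are joined by one Mukai flop of
type $A_2$ and one of type $E_{6,I}^I$, and neither flop can be avoided.
\end{Thm}

\subsection{Birational generalized Springer maps}

The first lemma disposes of almost all orbits at once. It is close to
the easy direction of the criterion \cite[Corollary 7.6.1]{LMM}, applied
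to a cover of $\0$.

\begin{Lem}\label{torus}
If $\0$ is induced and $\tilde\0$ is terminal, then the reductive part
of $G_x^\circ$ is not semisimple.
\end{Lem}

\begin{proof}
Choose a generalized Springer map onto $\bar\0$, and let
$Y=Y(Q,\0_L)\to X\to\tilde\0$ be the Stein factorization. The finite map
$X\to\tilde\0$ is \'etale over $\0$, hence in codimension one. So $X$ is
terminal \cite[Proposition 5.20]{KM}. The map $Y\to X$ is crepant by
Proposition \ref{LS}(c), so it contracts no divisor. Thus the complement
of the open orbit $G/Q_x$ in $Y$ has codimension at least $2$.

The pull-back of an ample line bundle on $G/Q$ has infinite order in
$\Pic(Y)$, as one sees on the fibre over the vertex. It therefore has
infinite order in $\Pic(G/Q_x)$. Hence $\chi(Q_x)$ is infinite, and
$Q_x^\circ=G_x^\circ$ has a non-trivial character.
\end{proof}

We return to the notation of Proposition \ref{JM}. Let $Q\neq G$ be a
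parabolic subgroup containing $P$, with Levi subgroup $L\supset G_0$.
Let $x_L$ be the component of $x$ in $\lv$, and put $\0_L=L\cdot x_L$.
Note that $G_0\cdot x_L$ is dense in $\lv\cap\g_2$. The second assertion
below is classical; compare \cite[Theorem 7.1.6]{CM}.

\begin{Lem}\label{test}
If $\dim\0=\dim\0_L+2\dim n(\q)$, then the generalized Springer map of
$(Q,\0_L)$ is birational onto $\bar\0$. This is the case if the weighted
Dynkin diagram of $\0$ has a label $2$ and $Q$ is marked at the nodes
with that label. In particular, even orbits have crepant resolutions.
\end{Lem}

\begin{proof}
Since $x\in n(\q)+\0_L$, the orbit $\0$ lies in the closure of the
induced orbit. The equality of dimensions says that the two orbits
coincide. The degree is then $1$, because $G_x\subset P\subset Q$.

If the marked nodes have label $2$, then
$x_L+n(\q)\subset\n_2\subset\bar\0$. So the induced orbit also lies in
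$\bar\0$, and again the two coincide. For a non-zero even orbit we have
$Q=P$ and $x_L=0$.
\end{proof}

We apply the lemma to four orbits. The third column lists the labels of
$\alpha_1,\alpha_2,\dots$, and the last one is the required equality of
dimensions.
$$
\begin{array}{llllllr}
\g&\0&\text{labels}&\text{marked}&\lv&\0_L&\text{dimensions}\\ \hline
E_7&A_3+A_2&0001010&6&D_5+A_1&2^21^6&98=14+84\\
E_8&A_3+A_2&10000100&1&D_7&2^21^{10}&178=22+156\\
E_8&E_7(a_4)&00010102&6,8&D_5+A_1&2^21^6&212=14+198\\
E_8&D_7(a_2)&10010101&1&D_7&3^41^2&216=60+156
\end{array}
$$
Only the column $\0_L$ needs an explanation. The factor $A_1$, when
present, lies in $\g_0$. The labels define a grading $\bigoplus V_j$ of
the natural module of the orthogonal factor of $\lv$, and $x_L$ is a
general skew-adjoint operator of degree $2$.

In the first three rows the degrees are $0,\pm1$, with $\dim V_1=3$. So
$x_L$ is a non-zero element of $\wedge^2V_1$; it has rank $2$ and square
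zero. In the last row $V_0,V_1,V_2,V_3$ have dimensions $4,2,2,1$. On
the even part, $x_L^2:V_{-2}\to V_2$ is bijective, which gives the
blocks $3^21^2$. On the six-dimensional odd part $x_L$ has rank $1+2+1$.
Its cube vanishes there, because $(x_L^3v,v)=0$ and $V_{-3}$ is a line.
This gives the blocks $3^2$.

\begin{Prop}\label{key}
An induced orbit in an exceptional simple Lie algebra is birationally
rigid if and only if it is one of the four orbits in Theorem
\ref{thm}(i).
\end{Prop}

\begin{proof}
Let $\0$ be induced and birationally rigid. Then $A(\0)\neq1$. By Lemma
\ref{test} its diagram has no label $2$. By Theorem \ref{rigid} and
Lemma \ref{torus}, its reductive centralizer is not semisimple. We now
read the tables of \cite[pp.~401--407]{Car}. In $G_2$ and $F_4$ all
reductive centralizers are semisimple. In $E_6$ all orbits with
$A(\0)\neq1$ are even. In $E_7$ and $E_8$ the orbits whose reductive
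centralizer is not semisimple are the following.
$$
\begin{array}{l|l|l}
&\text{with a label }2&\text{without a label }2\\ \hline
E_7&A_4,\ D_5(a_1),\ E_6(a_1)&A_2+A_1,\ A_4+A_1,\ A_3+A_2\\ \hline
E_8&D_5+A_2,\ E_6(a_1)+A_1,&A_4+A_1,\ A_4+2A_1,\\
&D_7(a_1)&A_3+A_2,\ D_7(a_2)
\end{array}
$$
We have just found birational maps for $D_7(a_2)$ and for both orbits
$A_3+A_2$. This leaves the four orbits of the statement.

Conversely, for these four orbits $\bar\0\setminus\0$ has codimension at
least $4$, by the closure diagrams in \cite[Section 6.4]{McG}. By
Proposition \ref{LS}(b), a birational generalized Springer map would
give a non-trivial crepant model without exceptional divisors. This is
impossible, since $\tilde\0$ is $\qit$-factorial by Corollary
\ref{Fact}.
\end{proof}

We shall need the birationally rigid orbits in three classical cases;
see \cite[Corollaries 6.1.6 and 7.3.5]{CM} for the component groups and
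the rigid orbits. In type $A$ there is only the zero orbit, since the
others are induced and have $A(\0)=1$. In $\so_8$, the non-zero orbits
without a label $2$ are $2^21^4$ and $32^21$, and both are rigid. In
$\so_{10}$ they are $2^21^6$, $32^21^3$, $2^41^2$ and $3^22^2$. The
first two are rigid, while the last two are induced and have $A(\0)=1$.

\subsection{Mukai flops}\label{Mukai}

Let $Q$ be a maximal parabolic subgroup of a simple group, and suppose
that $Q$ is not conjugate to its opposite $Q^-$. Its marked node is then
one of the following:
\begin{itemize}
\item a node of $A_n$ other than the middle one (type $A_n$);
\item a spin node of $D_n$ with $n$ odd (type $D_n$);
\item node $1$ or $6$ of $E_6$ (type $E_{6,I}$);
\item node $3$ or $5$ of $E_6$ (type $E_{6,II}$).
\end{itemize}
The Mukai flops of \cite{N1} are the corresponding maps
$Y(Q,0)\dashrightarrow Y(Q^-,0)$. All simple factors of $\lv$ have type
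$A$, except in the case $E_{6,I}$, where $\lv$ has type $D_5$. In that
case, replacing $0$ by $2^21^6$ or $32^21^3$ gives the Mukai flops of
types $E_{6,I}^I$ and $E_{6,I}^{II}$ of \cite{Fu}. As in these papers,
the same names are used for a flop $Y\to V\leftarrow Y'$ which, locally
on $V$, is the product of one of these diagrams with a fixed variety.

Together with Theorems \ref{MMP} and \ref{rigid}, the next proposition
proves Conjecture \ref{conj} in all types. The passage to the opposite
parabolic subgroup inside a Levi subgroup is Namikawa's {\em twist}
\cite{N3}.

\begin{Prop}\label{flop}
Let $\g$ be simple. Every flop $Y\to V\leftarrow Y'$ as in Theorem
\ref{MMP} is a Mukai flop. Moreover, the pair $(L,\0_L)$ is the same, up
to conjugacy, for all $\qit$-factorial terminalizations $Y(Q,\0_L)$ of
$\tilde\0$.
\end{Prop}

\begin{proof}
By Theorem \ref{model} and Lemma \ref{stages}, we can write
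$Y=Y(Q,\0_L)$ and $V=Y(R,\0_M)$ with $Q\subset R$. Locally on $V$, the
flop is the product of an affine space with a diagram
$$
Y_M\to\tilde\0_M\leftarrow Y'_M
$$
of two distinct small $\qit$-factorial terminalizations. Here
$Y_M=Y(Q_M,\0_L)$ and $Q_M=Q\cap M$.

The variety $R/Q$ is a fibre of $Y\to V$, and line bundles from $G/Q$
span $\Pic(R/Q)_\qit$. As the relative Picard number is one, $Q_M$ is a
maximal parabolic subgroup of $M$. The part of $Y_M$ over the big cell
of $M/Q_M$ has torsion class group, since $\tilde\0_L$ is
$\qit$-factorial. Its complement is a prime divisor. Hence
$$
\Cl(\tilde\0_M)_\qit=\Cl(Y_M)_\qit=\qit D,
$$
where $D$ is ample on $Y_M$.

A small projective model is the $\Proj$ of the section ring of any of
its ample divisors, and this ring can be computed on $\tilde\0_M$. So
$Y'_M$ is the unique small model on which $-D$ is ample. Let $\theta$ be
a Chevalley involution of $M$ which inverts a maximal torus of $L$. It
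takes $Q_M$ to $Q_M^-$. By Lemma \ref{Chev}, it preserves $\0_M$ and
$\0_L$, and it takes $D$ to $-D$. Therefore
$$
Y'_M=Y(Q_M^-,\0_L).
$$
By Lemma \ref{stages}, the flop preserves the conjugacy class of
$(L,\0_L)$. This gives the second assertion.

Let $\m_1$ be the simple factor of $\m$ which contains the marked node
of $Q_M$. The other factors only multiply the diagram by a fixed
variety. By Theorem \ref{rigid}, $\0_L$ is birationally rigid. So it is
zero in the factors of $\lv$ of type $A$. There is at most one other
simple factor, and there the diagram of $\0_L$ has no label $2$. The
only orbits moved by a diagram automorphism of a simple Lie algebra are
the very even orbits in type $D$ and their images under triality. These
are even and non-zero, so they have a label $2$. Hence $\0_L$ is stable
under $N_M(L)$.

If $Q_M$ were conjugate to $Q_M^-$ in $M$, it would be conjugate by an
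element of $N_M(L)$, and we would get $Y_M=Y'_M$. So the marked node of
$\m_1$ is in the list above. The component of $\0_L$ in $\m_1$ is zero,
except that in the case $E_{6,I}$ it may also be $2^21^6$ or $32^21^3$.
Thus the flop is a Mukai flop.
\end{proof}

\subsection{Proof of Theorem \ref{thm}}

Part (i) follows from Theorem \ref{rigid} and Proposition \ref{key}.

For (ii), consider a flop, with the notation of the preceding proof.
Since $Y$ is singular, $\0_L$ is non-zero. It lies in the unique simple
factor $\lv_0$ of $\lv$ which is not of type $A$. If
$\lv_0\subset\m_1$, the flop has type $E_{6,I}^I$ or $E_{6,I}^{II}$.
Otherwise $\lv_0$ and $\m_1$ are different simple factors of the Levi
subalgebra $\m$, and $\m_1$ has rank at least $2$. In an exceptional
Dynkin diagram this forces $\g=E_8$, $\m_1=A_2$, and $\lv_0=D_4$ or
$D_5$. There are then four possibilities for $(\lv,\0_L)$, and the
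induced orbits are as follows \cite{dGE}.
$$
\begin{array}{l|cccc}
\lv&D_4+A_1&D_4+A_1&D_5+A_1&D_5+A_1\\
\0_L&2^21^4&32^21&32^21^3&2^21^6\\ \hline
\0&E_8(a_6)&E_8(b_4)&D_7(a_1)&E_7(a_4)
\end{array}
$$
The first three orbits are even, so they have crepant resolutions. The
last one is excluded by hypothesis. This proves (ii).

For (iii), there are exactly three standard parabolic subgroups of $E_8$
with Levi type $D_5+A_1$. They are marked at $\{6,8\}$, $\{6,7\}$ and
$\{1,7\}$. Let $Y_{68},Y_{67},Y_{17}$ be the varieties attached to them
and to the rigid orbit $2^21^6$. They are $\qit$-factorial and terminal.
They are singular, because the closure of the minimal orbit of
$\so_{10}$ is normal and singular.

By the table after Lemma \ref{test}, $Y_{68}$ is a crepant model of
$\tilde\0_{E_7(a_4)}$. We pass from $Y_{68}$ to $Y_{67}$ by taking the
opposite parabolic subgroup in $M=D_5+A_2$, and from $Y_{67}$ to
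$Y_{17}$ by doing so in $M=E_6+A_1$. In each case a Chevalley involution
shows that the two generalized Springer maps for $M$ have the same image
$\bar\0_M$ and the same degree. The two maps for $G$ factor through
$G\times^R(n(\rr)+\bar\0_M)$, so they too have the same image and
degree. Thus all three varieties are $\qit$-factorial terminalizations
of $\tilde\0_{E_7(a_4)}$. They are distinct by Lemma \ref{stages}, and
there are no others by Proposition \ref{flop}.

A flop starting at $Y_{68}$ has $R$ marked at $8$ or at $6$. The first
choice gives $\m_1=E_7$, which is not in the list of Section
\ref{Mukai}. The second gives type $A_2$ and leads to $Y_{67}$. A flop
starting at $Y_{17}$ has $R$ marked at $1$ or at $7$. The first choice
gives a non-spin node of $D_7$, which is not in the list. The second
gives type $E_{6,I}^I$ and leads to $Y_{67}$. By Theorem \ref{MMP} both
flops occur, and each is the only flop out of its endpoint $Y_{68}$ or
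$Y_{17}$. \hfill$\square$

\begin{Rque}
The discrepancy with \cite[Theorem 6.1]{Fu} comes from the last line of
the proof of Lemma 6.5 there, which assigns degree $2$ to the induction
of $E_7(a_4)$ from $(D_5+A_1,2^21^6)$. The degree is $1$ by Lemma
\ref{test}. This agrees with Section 3 of \cite{Fu}, where the same
induction is carried out in two stages, through $A_3+A_2$ in $E_7$, and
both stages are found to have degree $1$.
\end{Rque}

\begin{thebibliography}{BCHM}

\bibitem[BCHM]{BCHM} C. Birkar, P. Cascini, C. Hacon, J. McKernan,
{\em Existence of minimal models for varieties of log general type},
J. Amer. Math. Soc. 23 (2010), 405--468.

\bibitem[BLV]{BLV} M. Brion, D. Luna, Th. Vust,
{\em Espaces homog\`enes sph\'eriques},
Invent. Math. 84 (1986), 617--632.

\bibitem[Car]{Car} R. Carter,
{\em Finite groups of Lie type: conjugacy classes and complex
characters}, Wiley, 1985.

\bibitem[CM]{CM} D. Collingwood, W. McGovern,
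{\em Nilpotent orbits in semisimple Lie algebras},
Van Nostrand Reinhold, 1993.

\bibitem[dGE]{dGE} W. de Graaf, A. Elashvili,
{\em Induced nilpotent orbits of the simple Lie algebras of exceptional
type}, Georgian Math. J. 16 (2009), 257--278.

\bibitem[F1]{F1} B. Fu,
{\em Symplectic resolutions for nilpotent orbits},
Invent. Math. 151 (2003), 167--186.

\bibitem[F2]{Fu} B. Fu,
{\em On $\qit$-factorial terminalizations of nilpotent orbits},
J. Math. Pures Appl. 93 (2010), 623--635. We refer to the text of
arXiv:0809.5109.

\bibitem[Kaw]{Kaw} Y. Kawamata,
{\em Flops connect minimal models},
Publ. RIMS 44 (2008), 419--423.

\bibitem[Kn]{Kn} F. Knop,
{\em Invariant functions on symplectic representations},
J. Algebra 313 (2007), 223--251.

\bibitem[KM]{KM} J. Koll\'ar, S. Mori,
{\em Birational geometry of algebraic varieties},
Cambridge University Press, 1998.

\bibitem[Los]{Los} I. Losev,
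{\em Deformations of symplectic singularities and orbit method for
semisimple Lie algebras}, Selecta Math. 28 (2022).

\bibitem[LMM]{LMM} I. Losev, L. Mason-Brown, D. Matvieievskyi,
{\em Unipotent ideals and Harish-Chandra bimodules}, arXiv:2108.03453.

\bibitem[Lus]{Lus} G. Lusztig,
{\em Intersection cohomology complexes on a reductive group},
Invent. Math. 75 (1984), 205--272.

\bibitem[LS]{LS} G. Lusztig, N. Spaltenstein,
{\em Induced unipotent classes},
J. London Math. Soc. 19 (1979), 41--52.

\bibitem[MM]{MM} L. Mason-Brown, D. Matvieievskyi,
{\em Unipotent ideals for spin and exceptional groups},
arXiv:2109.09124.

\bibitem[Mat]{Mat} D. Matvieievskyi,
{\em On the affinization of a nilpotent orbit cover}, arXiv:2003.09356.

\bibitem[McG]{McG} W. McGovern,
{\em The adjoint representation and the adjoint action},
in Encyclopaedia Math. Sci. 131, Springer, 2002.

\bibitem[N1]{N1} Y. Namikawa,
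{\em Birational geometry of symplectic resolutions of nilpotent orbits},
Adv. Stud. Pure Math. 45 (2006), 75--116.

\bibitem[N2]{N2} Y. Namikawa,
{\em Induced nilpotent orbits and birational geometry},
Adv. Math. 222 (2009), 547--564; arXiv:0809.2320.

\bibitem[N3]{N3} Y. Namikawa,
{\em Birational geometry for nilpotent orbits}, arXiv:1002.2821.

\bibitem[Pan]{Pan} D. Panyushev,
{\em Rationality of singularities and the Gorenstein property for
nilpotent orbits}, Funct. Anal. Appl. 25 (1991), 225--226.

\bibitem[Wes]{Wes} M. Westaway,
{\em Birational induction of nilpotent orbit covers in exceptional
types}, arXiv:2312.01838.

\end{thebibliography}

\end{document}
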